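\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the limit formula for a mixed eigenvalue problem\\ on cylinders growing in several directions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Roy and Shafrir showed that the first eigenvalue of a mixed Dirichlet--Neumann problem, on a cylinder that grows in several directions, converges to the infimum of a family of half-cylinder energies. They also determined when this limit lies below the first eigenvalue of the cross section. We give a short, self-contained proof of their theorem under the same hypotheses. Taking $L^2$ norms over slices parallel to the boundary reduces a half-space to a half-cylinder, and a partition of unity reduces the given domain to half-spaces. Neither minimizers on unbounded domains nor decay estimates are needed. The limit of the higher eigenvalues follows as well.
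\end{abstract}

\section{Introduction}

Let $\omega_1\subset\R^m$ and $\omega_2\subset\R^p$ be bounded domains of class $C^1$, where $m\ge2$, $p\ge1$ and $0\in\omega_1$. Put $\Omega_\ell=\ell\omega_1\times\omega_2$ for $\ell>0$, and write its points as $(X,\xi)$. Let
\[
A=A(\xi)=\begin{pmatrix}A_{11}(\xi)&A_{12}(\xi)\\ A_{12}^T(\xi)&A_{22}(\xi)\end{pmatrix}
\]
be a symmetric matrix with measurable entries, split into blocks according to $\R^m\times\R^p$. We suppose that, for two positive constants $c_A$ and $C_A$,
\begin{equation}\label{eq:ell}
c_A|y|^2\le (A(\xi)y)\cdot y\le C_A|y|^2\qquad\text{for all }y\in\R^{m+p}\text{ and a.e. }\xi\in\omega_2 .
\end{equation}
We study the eigenvalues $\lambda_\ell=\lambda_\ell^1\le\lambda_\ell^2\le\cdots$ of the problem
\begin{equation}\label{eq:mixed}
\left\{
\begin{aligned}
-\Div(A\nabla u)&=\lambda u&&\text{in }\Omega_\ell,\\
u&=0&&\text{on }\ell\omega_1\times\partial\omega_2,\\
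(A\nabla u)\cdot n&=0&&\text{on }\partial(\ell\omega_1)\times\omega_2,
\end{aligned}
\right.
\end{equation}
understood in the weak sense, $n$ being the exterior normal.

Two auxiliary problems enter the description of their limit. The first is the Dirichlet problem on the cross section. Its first eigenvalue $\mu_1$ and its normalized positive eigenfunction $W\in H^1_0(\omega_2)$ satisfy
\begin{equation}\label{eq:W}
\int_{\omega_2}(A_{22}\nabla W)\cdot\nabla\varphi=\mu_1\int_{\omega_2}W\varphi\qquad\text{for all }\varphi\in H^1_0(\omega_2).
\end{equation}
The second is posed on the half-cylinder $\Sigma=(-\infty,0)\times\omega_2$, with variables $(t,\xi)$, and depends on a direction $\nu\in S^{m-1}$:
\begin{equation}\label{eq:Z}
Z^\nu=\inf_v\frac{\int_\Sigma(A_\nu\nabla v)\cdot\nabla v}{\int_\Sigma v^2},
\qquad
A_\nu=\begin{pmatrix}(A_{11}\nu)\cdot\nu&\nu^TA_{12}\\ A_{12}^T\nu&A_{22}\end{pmatrix}.
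\end{equation}
Here $v$ ranges over the nonzero functions in $H^1(\Sigma)$ that vanish on $(-\infty,0)\times\partial\omega_2$.

When the Dirichlet condition is imposed on all of $\partial\Omega_\ell$, every eigenvalue tends to $\mu_1$, as shown by Chipot and Rougirel \cite{CR}. For the mixed problem with $m=1$, Chipot, Roy and Shafrir \cite{CRS} identified $\lim\lambda_\ell$ and discovered that it can be smaller than $\mu_1$. They called this the gap phenomenon. The case $m\ge2$ was settled by Roy and Shafrir in the following two theorems \cite[Theorems 4 and 5]{RS}.

\begin{theorem}[Main result; Roy--Shafrir]\label{th:main}
The first eigenvalue of \eqref{eq:mixed} satisfies
\begin{equation}\label{eq:limit}
\lim_{\ell\to\infty}\lambda_\ell=\inf_{\nu\in S^{m-1}}Z^\nu .
\end{equation}
This limit is strictly less than $\mu_1$ if
\begin{equation}\label{eq:cond}
A_{12}\nabla W\ne0\quad\text{on a subset of $\omega_2$ of positive measure.}
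\end{equation}
If \eqref{eq:cond} fails, then $\lambda_\ell=\mu_1$ for every $\ell>0$.
\end{theorem}

\begin{theorem}[Higher eigenvalues; Roy--Shafrir]\label{th:high}
For each $k\ge2$, $\lambda_\ell^k\to\inf_{\nu\in S^{m-1}}Z^\nu$ as $\ell\to\infty$.
\end{theorem}

The purpose of this note is a simpler proof of Theorem~\ref{th:main}. The only earlier proof we know is the original one. There the lower bound is obtained by contradiction, from two exponential decay estimates for the first eigenfunction, one in the interior and one on boundary patches. That argument passes through several families of truncated eigenvalue problems and uses the theorem of \cite{CR}. It also takes from \cite{CRS} the gap theorem, and the existence of a minimizer in \eqref{eq:Z} when $Z^\nu<\mu_1$, to which Picone's identity is applied.

None of these ingredients is used below. We prove \eqref{eq:limit} by comparing Rayleigh quotients of arbitrary functions, and condition \eqref{eq:cond} plays no part in that proof. The main point is that $A$ is constant on each slice parallel to the boundary of a half-space. Replacing a function by its $L^2$ norm over these slices therefore preserves its mass and does not increase its energy, and it produces a competitor for \eqref{eq:Z}. The gap comes from one explicit test function. We do not address the decay of the eigenfunction, which is a separate result of \cite{RS}.

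Section~\ref{sec:aux} fixes the notation and contains two lemmas on $Z^\nu$. The upper bound is proved in Section~\ref{sec:upper}. The lower bound is proved in Section~\ref{sec:lower}, which ends with the proof of Theorem~\ref{th:main}. Theorem~\ref{th:high} is deduced in Section~\ref{sec:high}.

The tools are classical. The slicing inequality is an anisotropic form of the Hoffmann-Ostenhof inequality \cite{HO}, and the partition of unity is used through the IMS localization formula \cite[Section 3.1]{CFKS}. Both are proved where they are needed. Reduction to a tangent half-space or cone is well known for the Robin Laplacian with a large parameter \cite{LZ,LP}, as is the use of extreme points of the domain in a given direction \cite{DK}. From \cite{RS} we keep the half-space problem, the product test functions, the shear that flattens the boundary, and the treatment of the case where \eqref{eq:cond} fails. Like the one in \cite[Theorem 4.2]{CRS}, our test function for the gap combines a slowly varying multiple of $W$ with a correction near the end of the cylinder. Nonlinear versions of the case $m=1$ can be found in \cite{ERS,RRR}.

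\section{Notation and the auxiliary problems}\label{sec:aux}

For $y\in\R^{m+p}$ put $|y|_A=((A(\xi)y)\cdot y)^{1/2}$. This is a norm that depends on $\xi$ but not on $X$. For an open set $D\subset\R^m$, let $V(D)$ consist of the functions in $H^1(D\times\omega_2)$ with zero trace on $D\times\partial\omega_2$, and let
\[
R_D(u)=\frac{\int_{D\times\omega_2}|\nabla u|_A^2}{\int_{D\times\omega_2}u^2},\qquad 0\ne u\in V(D).
\]
The last condition in \eqref{eq:mixed} is the natural boundary condition, so $\lambda_\ell=\min R_{\ell\omega_1}$, and the $\lambda_\ell^k$ are the min-max values of $R_{\ell\omega_1}$. These numbers do not change if $\ell\omega_1$ is translated.

Given $\nu\in S^{m-1}$, we write $X=t\nu+Y$ with $t\in\R$ and $Y\in\nu^\perp$, and we set $H_\nu=\{X:X\cdot\nu<0\}$. For a function $v(t,\xi)$ let $\nabla_\nu v=((\partial_tv)\nu,\nabla_\xi v)\in\R^{m+p}$. By the definition of $A_\nu$,
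\[
(A_\nu\nabla v)\cdot\nabla v=|\nabla_\nu v|_A^2 .
\]

The next identity appears in \cite[Lemma 10]{RS} under the additional assumption $Z^\nu<\mu_1$.

\begin{lemma}[Slicing]\label{lem:slice}
For every $\nu\in S^{m-1}$ we have $\displaystyle\inf_{0\ne w\in V(H_\nu)}R_{H_\nu}(w)=Z^\nu$.
\end{lemma}

\begin{proof}
We first show that $R_{H_\nu}(w)\ge Z^\nu$. Even reflection in $t$ extends each element of $V(H_\nu)$ to an element of $H^1_0(\R^m\times\omega_2)$, so by density we may take $w\in C_c^\infty(\R^m\times\omega_2)$. Define
\[
v(t,\xi)=\Big(\int_{\nu^\perp}w(t\nu+Y,\xi)^2\,dY\Big)^{1/2}.
\]
This function has compact support in $\R\times\omega_2$, and it is Lipschitz by the triangle inequality in $L^2(\nu^\perp)$. Since $\int_{\nu^\perp}w\nabla_Yw\,dY=0$, differentiating $v^2$ gives
\[
v\,\nabla_\nu v=\int_{\nu^\perp}w\,\nabla w\,dY,
\]
with the full gradient of $w$ on the right. The norm $|\cdot|_A$ does not depend on $Y$, so the triangle and Cauchy--Schwarz inequalities yield
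\[
v\,|\nabla_\nu v|_A\le\int_{\nu^\perp}|w|\,|\nabla w|_A\,dY\le v\,\Big(\int_{\nu^\perp}|\nabla w|_A^2\,dY\Big)^{1/2}.
\]
As $\nabla v=0$ a.e.\ on $\{v=0\}$, it follows that $|\nabla_\nu v|_A^2\le\int_{\nu^\perp}|\nabla w|_A^2\,dY$ a.e. Hence, by \eqref{eq:Z},
\[
Z^\nu\int_{H_\nu\times\omega_2}w^2=Z^\nu\int_\Sigma v^2\le\int_\Sigma|\nabla_\nu v|_A^2\le\int_{H_\nu\times\omega_2}|\nabla w|_A^2 .
\]

Conversely, let $v$ be admissible in \eqref{eq:Z} and let $\phi\in C_c^\infty(\nu^\perp)$, both with $L^2$ norm one. The function $w=\phi(Y)v(t,\xi)\in V(H_\nu)$ has gradient $\phi\nabla_\nu v+v(\nabla\phi,0)$. The cross term in its energy vanishes because $\int\phi\nabla\phi=0$, and so
\[
R_{H_\nu}(w)\le\int_\Sigma|\nabla_\nu v|_A^2+C_A\int_{\nu^\perp}|\nabla\phi|^2 .
\]
Dilating and renormalizing $\phi$ makes the last term arbitrarily small. Now take the infimum over $v$.
\end{proof}

\begin{lemma}[The gap]\label{lem:gap}
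If \eqref{eq:cond} holds, then $Z^\nu<\mu_1$ for some $\nu\in S^{m-1}$.
\end{lemma}

\begin{proof}
Choose $\nu$ such that $b=\nu\cdot A_{12}\nabla W$ is a nonzero element of $L^2(\omega_2)$. Replacing $\nu$ by $-\nu$ if necessary, we may suppose that $\int_{\omega_2}bW\le0$. Choose $\psi\in C_c^\infty(\omega_2)$ with $\int_{\omega_2}b\psi=-1$. Put $a=(A_{11}\nu)\cdot\nu$, and consider the symmetric form
\[
q(v,\tilde v)=\int_\Sigma\big((A_\nu\nabla v)\cdot\nabla\tilde v-\mu_1v\tilde v\big).
\]
For $\delta,\tau>0$ and $\varphi\in H^1_0(\omega_2)$ we have
\[
q(e^{\delta t}W,e^{\tau t}\varphi)=\frac1{\delta+\tau}\int_{\omega_2}\big(\delta\tau\,aW\varphi+\delta\,W\,\nu\cdot A_{12}\nabla\varphi+\tau\,b\varphi\big),
\]
since the terms containing $A_{22}$ and $\mu_1$ cancel by \eqref{eq:W}. Apply this with $(\tau,\varphi)=(\delta,W)$ and with $(\tau,\varphi)=(1,\psi)$. For $v_\delta=e^{\delta t}W+s\,e^t\psi$ we obtain
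\[
\lim_{\delta\to0}q(v_\delta,v_\delta)=\int_{\omega_2}bW-2s+s^2q(e^t\psi,e^t\psi).
\]
Fix $s>0$ so small that the right-hand side is negative. For small $\delta$, the function $v_\delta$ is then admissible in \eqref{eq:Z} and its quotient is less than $\mu_1$.
\end{proof}

\section{The upper bound}\label{sec:upper}

\begin{theorem}[Upper bound]\label{th:upper}
For every $\nu\in S^{m-1}$ we have $\limsup_{\ell\to\infty}\lambda_\ell\le Z^\nu$.
\end{theorem}

\begin{proof}
Let $P$ maximize $X\cdot\nu$ over $\overline{\omega_1}$. Then $D_\ell=\ell(\omega_1-P)$ is a translate of $\ell\omega_1$ contained in $H_\nu$, and $\nu$ is the exterior normal to $\partial\omega_1$ at $P$. Since the boundary is $C^1$, each $X\in H_\nu$ satisfies $P+X/\ell\in\omega_1$, that is, $X\in D_\ell$, for all large $\ell$. By dominated convergence in the numerator and in the denominator,
\begin{equation}\label{eq:dom}
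\lim_{\ell\to\infty}R_{D_\ell}(w)=R_{H_\nu}(w)\qquad\text{for every }0\ne w\in V(H_\nu).
\end{equation}
As $\lambda_\ell\le R_{D_\ell}(w)$ for large $\ell$, the conclusion follows from Lemma~\ref{lem:slice}.
\end{proof}

\section{The lower bound}\label{sec:lower}

\begin{theorem}[Lower bound]\label{th:lower}
With $Z=\inf_{\nu\in S^{m-1}}Z^\nu$, we have $\liminf_{\ell\to\infty}\lambda_\ell\ge Z$.
\end{theorem}

\begin{proof}
Fix $\eps>0$. Each $P\in\overline{\omega_1}$ is the center of an open ball $U$ such that
\begin{equation}\label{eq:chart}
\omega_1\cap U=\{t\nu+Y\in U:\ t<f(Y)\},\qquad|\nabla f|\le\eps,
\end{equation}
for some $\nu\in S^{m-1}$ and some $C^1$ function $f$ on the projection of $U$ onto $\nu^\perp$. Indeed, if $P\in\partial\omega_1$, take $\nu$ to be the exterior normal at $P$ and $U$ small. If $P\in\omega_1$, take $U\subset\omega_1$, any $\nu$, and a large constant for $f$.

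Suppose first that $u\in V(\ell\omega_1)$ vanishes for $X$ outside a compact subset of $\ell U$. The shear $T(X)=X-\ell f(Y/\ell)\nu$ has Jacobian one and maps $\ell\omega_1\cap\ell U$ onto $H_\nu\cap T(\ell U)$. Define $w(T(X),\xi)=u(X,\xi)$ and extend $w$ by zero, so that $w\in V(H_\nu)$. At corresponding points,
\[
\nabla w=\nabla u+(\nu\cdot\nabla_Xu)\,\big((\nabla f)(Y/\ell),0\big).
\]
Thus $|\nabla w|_A\le(1+\kappa\eps)|\nabla u|_A$ by \eqref{eq:ell}, where $\kappa=(C_A/c_A)^{1/2}$. Lemma~\ref{lem:slice}, applied to $w$, gives
\begin{equation}\label{eq:local}
Z\int_{\Omega_\ell}u^2\le(1+\kappa\eps)^2\int_{\Omega_\ell}|\nabla u|_A^2 .
\end{equation}

Next, cover $\overline{\omega_1}$ by finitely many balls $U_j$ as in \eqref{eq:chart}. Pick $\eta_j\in C_c^\infty(U_j)$ with no common zero in $\overline{\omega_1}$, and set $\chi_j=\eta_j/(\sum_i\eta_i^2)^{1/2}$. These functions do not depend on $\ell$. Near $\overline{\omega_1}$ they are smooth and satisfy $\sum_j\chi_j^2=1$, hence also $\sum_j\chi_j\nabla\chi_j=0$. For an arbitrary $u\in V(\ell\omega_1)$, the functions $u_j=\chi_j(X/\ell)\,u$ therefore satisfy $\sum_ju_j^2=u^2$ and
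\[
\sum_j|\nabla u_j|_A^2=|\nabla u|_A^2+\frac{u^2}{\ell^2}\sum_j\big|\big((\nabla\chi_j)(X/\ell),0\big)\big|_A^2\le|\nabla u|_A^2+\frac{C_\eps}{\ell^2}\,u^2,
\]
with $C_\eps$ independent of $\ell$ and $u$. Apply \eqref{eq:local} to each $u_j$, add the inequalities, and minimize over $u$ with $\int_{\Omega_\ell}u^2=1$. This gives
\[
Z\le(1+\kappa\eps)^2\Big(\lambda_\ell+\frac{C_\eps}{\ell^2}\Big).
\]
Let $\ell\to\infty$ and then $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Theorems~\ref{th:upper} and~\ref{th:lower} give \eqref{eq:limit}. Under \eqref{eq:cond}, the limit is less than $\mu_1$ by Lemma~\ref{lem:gap}.

Suppose now that $A_{12}\nabla W=0$ a.e. Let $u_\ell$ minimize $R_{\ell\omega_1}$. Since $|u_\ell|$ is also a minimizer, we may take $u_\ell\ge0$. Test the equation for $u_\ell$ with $W(\xi)\in V(\ell\omega_1)$, and use \eqref{eq:W} with $\varphi=u_\ell(X,\cdot)$ for a.e.\ $X$:
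\[
\lambda_\ell\int_{\Omega_\ell}u_\ell W
=\int_{\Omega_\ell}\big((A_{12}\nabla W)\cdot\nabla_Xu_\ell+(A_{22}\nabla W)\cdot\nabla_\xi u_\ell\big)
=\mu_1\int_{\Omega_\ell}u_\ell W .
\]
Since $\int_{\Omega_\ell}u_\ell W>0$, we conclude that $\lambda_\ell=\mu_1$.
\end{proof}

\begin{remark}
The proof also works for $m=1$, where $\nu^\perp=\{0\}$ and Lemma~\ref{lem:slice} holds by definition. It thus recovers the corresponding theorem of \cite{CRS}, for cross sections of class $C^1$.
\end{remark}

\section{The higher eigenvalues}\label{sec:high}

Here the assumption $m\ge2$ is needed, because we translate a test function along $\partial H_\nu$.

\begin{proof}[Proof of Theorem~\ref{th:high}]
Since $\lambda_\ell^k\ge\lambda_\ell$, only the upper bound remains to be shown. Fix $\nu\in S^{m-1}$ and $\eps>0$, and let $D_\ell$ be as in Section~\ref{sec:upper}. By Lemma~\ref{lem:slice} and density, some $w\in V(H_\nu)$ with bounded support satisfies $R_{H_\nu}(w)<Z^\nu+\eps$. Translating $w$ by vectors of $\nu^\perp$, we obtain $w_1,\dots,w_k\in V(H_\nu)$ with disjoint supports and the same quotient as $w$. For large $\ell$, their restrictions span a $k$-dimensional subspace of $V(D_\ell)$, on which $R_{D_\ell}\le\max_jR_{D_\ell}(w_j)$. The min-max principle and \eqref{eq:dom} give
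\[
\limsup_{\ell\to\infty}\lambda_\ell^k\le R_{H_\nu}(w)<Z^\nu+\eps .
\]
As $\nu$ and $\eps$ are arbitrary, the theorem follows.
\end{proof}

\end{document}
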